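# Relaxation Exponents at the Defect Threshold of the Glass Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mode coupling equations of Yeo and Mazenko, which couple the density to metastable defects, are studied analytically with the defect dynamics retained. We prove that the defects relax for every positive value of their kinetic coefficient $\gamma_v$, so the positive threshold found numerically is not a property of these equations. For overdamped motion a threshold does exist. It is negative and of second order in the coupling. We determine the critical surface at threshold and prove, without a power-law ansatz, that the critical exponent $a$ and the von Schweidler exponent $b$ exist there. They violate the usual mode coupling relation. We obtain the relation that replaces it, which forces $b<1/2$ however weak the coupling is.

## I. INTRODUCTION

The best known prediction of the mode coupling theory (MCT) of the glass transition [1,2] is a relation between two exponents. The density correlator $\phi(t)$ approaches its plateau as $t^{-a}$ and leaves it as $-t^b$, with
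$$
\frac{\Gamma^2(1-a)}{\Gamma(1-2a)}=\lambda=\frac{\Gamma^2(1+b)}{\Gamma(1+2b)}. \tag{1.1}
$$
In this paper we show that a defect variable with dynamics of its own can break this relation.

Equation (1.1) has been very robust. Andreanov, Biroli and Bouchaud [3] argued that it survives all higher-order corrections, and Parisi and Rizzo [4] related $\lambda$ to static quantities. The generalized, multichannel and time-convolutionless versions of MCT [5] change only the value of $\lambda$. Couplings to currents [6,7] remove the transition by adding a term linear in $t$ to the scaling equation, which gives a $t^{1/2}$ law when $\lambda>\pi/4$. These analyses are asymptotic expansions. Existence, positivity and long-time limits of the MCT solutions have been established rigorously [8–10].

Mazenko and Yeo [11] coupled the density to a defect density with correlator $\psi(t)$. They first treated $\psi$ as constant, as did Yeo for hard spheres [12]. In Ref. [13] they derived the full equations
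$$
\ddot\phi+d_0\dot\phi+\Omega_0^2\phi+\Omega_0^2\,H*\dot\phi=0, \tag{1.2}
$$
$$
\dot\psi+\gamma_v\psi+G*\psi=0, \tag{1.3}
$$
$$
H=c_1\psi\phi+c_2\phi^2,\qquad G=-\epsilon\,\ddot\phi\,\psi . \tag{1.4}
$$
Here $*$ denotes convolution on $[0,t]$, $\phi(0)=\psi(0)=1$ and $\dot\phi(0)=0$. The coupling $\epsilon$, called $\tilde\xi$ in Ref. [13], contains an explicit factor of the temperature. It lies in $(0,4]$ for all wavenumbers and temperatures allowed there.

Their numerical integration indicated a threshold $\gamma_v^c>0$. As $\gamma_v$ decreased to $\gamma_v^c$, the defect relaxation time diverged and $\psi$ developed a plateau. Below it, $\psi$ grew. They also observed a shift of the critical surface. The exponents were taken from Eq. (1.1).

We find that no positive threshold exists. In the overdamped model there is a negative one, at which $\psi$ tends to a plateau $g>0$. Our main result concerns this model.

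*For every $1<c_2<4$ and $0<\epsilon\le4$ there is a liquid-glass transition point at threshold. At every such point the exponents $a$ and $b$ exist, and they are the unique roots in $(0,\frac12)$ of*
$$
\frac{\Gamma^2(1-a)}{\Gamma(1-2a)}+\frac{\mu\,a}{2(1+2a)}=\lambda=\frac{\Gamma^2(1+b)}{\Gamma(1+2b)}-\frac{\mu\,b}{2(1-2b)} . \tag{1.5}
$$
*In terms of the density plateau $f$,*
$$
\lambda=\frac{1-f+\eta/2}{1-\eta},\qquad \mu=\frac{\eta}{1-\eta},\qquad \eta=\epsilon^2c_1f(1-f)^3g^5>0 . \tag{1.6}
$$

Transition points are defined in Sec. III. The exponents are the limiting logarithmic slopes in Eq. (4.8).

In Sec. II we locate the threshold, and in Sec. III we determine the critical surface. In Sec. IV we derive Eq. (1.5). Section V discusses the consequences and the limits of the analysis. In the Appendix we prove that the scaling equation has only power-law solutions.

## II. THE COUPLED EQUATIONS AND THE DEFECT THRESHOLD

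We write $\hat X(s)$ for the Laplace transform of $X(t)$ and set $\tilde X(s)=s\hat X(s)$. Throughout, $c_1,c_2\ge0$ and $\epsilon>0$.

### A. The equations with inertia

Let $d_0,\gamma_v\ge0$. Following Haussmann [8], we solve by iteration, starting from $\phi_0=\psi_0=1$. Form $H$ from $(\phi_n,\psi_n)$ and solve the linear equation (1.2) for $\phi_{n+1}$. Then solve Eq. (1.3) for $\psi_{n+1}$ with $G=-\epsilon\ddot\phi_{n+1}\psi_n$. This gives
$$
\frac1{\hat\phi_{n+1}}=s+\frac{\Omega_0^2}{s+d_0+\Omega_0^2\hat H},\qquad \frac1{\hat\psi_{n+1}}=s+\gamma_v+\hat G . \tag{2.1}
$$

A function, extended evenly to $t<0$, is positive definite exactly when its transform has nonnegative real part for $\operatorname{Re}s>0$. Suppose that $\phi_n$ and $\psi_n$ are positive definite. Then so are, in turn, $H$, $\phi_{n+1}$, $-\ddot\phi_{n+1}$, $G$ and $\psi_{n+1}$. Hence $|\phi_n|,|\psi_n|\le1$ and $|\ddot\phi_n|\le\Omega_0^2$ for all $n$.

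Let $E_n(t)$ be the largest difference between successive iterates on $[0,t]$. On a bounded interval, Gronwall's inequality gives $E_n(t)\le C\int_0^tE_{n-1}$. The iterates therefore converge to a global solution, and the same estimate gives uniqueness. The limits $\phi$, $\psi$ and $G$ are positive definite.

Now multiply Eq. (1.3) by $\psi$ and integrate up to $T$. The memory term contributes $\frac12\int_0^T\!\int_0^TG(|t-u|)\psi(t)\psi(u)\,dt\,du\ge0$. Thus, for $\gamma_v>0$,
$$
|\psi|\le1,\qquad \int_0^\infty\psi^2\,dt\le\frac1{2\gamma_v}. \tag{2.2}
$$
Since $\psi$ is uniformly continuous, it tends to zero. *No positive $\gamma_v$ allows $\psi$ to grow or to reach a plateau.*

### B. The overdamped equations

We now drop the inertial term in Eq. (1.2) and measure time in units of $d_0/\Omega_0^2$. Then $\dot\phi$ jumps from $0$ to $-1$ at $t=0$. Separating the resulting delta function from $G$ gives
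$$
\dot\phi+\phi+H*\dot\phi=0,\qquad \dot\psi+(\gamma_v+\epsilon)\psi=\epsilon\,(\ddot\phi\,\psi)*\psi . \tag{2.3}
$$
The rest of the paper concerns this model. Its smooth solution is unique, by Gronwall's inequality applied to the second equation and to $\ddot\phi=-[1+H(0)]\dot\phi-\dot H*\dot\phi$.

A function is completely monotone (CM) if it equals $\int_{[0,\infty)} e^{-\omega t}m(d\omega)$ with $m\ge0$. Such functions are log-convex. A locally bounded sequence of them has a subsequence that converges locally uniformly on $t>0$, with all derivatives.

Put $k_s(u)=(1-e^{-su})/s$. For CM solutions, Eq. (2.3) becomes
$$
\frac{\tilde\phi}{1-\tilde\phi}=s+\tilde H, \tag{2.4}
$$
$$
\frac1{\tilde\psi}=1+\frac\kappa s+\epsilon\int_0^\infty k_s\,\ddot\phi\,\psi\,du, \tag{2.5}
$$
$$
\kappa=\gamma_v+\epsilon-\epsilon\int_0^\infty\ddot\phi\,\psi\,du=\gamma_v+\epsilon\int_0^\infty\dot\phi\,\dot\psi\,du . \tag{2.6}
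$$
If $\kappa>0$, the defect relaxation time $\tau'=\int_0^\infty\psi\,dt$ equals $1/\kappa$. We call a CM solution with $\kappa=0$ a *threshold solution*. We shall often use
$$
\int_0^\infty k_s\,\ddot\phi\,du=1-\tilde\phi(s). \tag{2.7}
$$

### C. Existence and location of the threshold

Let $\mathcal C$ be the set of pairs of CM functions that equal $1$ at $t=0$ and have initial slopes of magnitude at most $1+\epsilon+|\gamma_v|$. It is convex, and compact in the norm $\sup_te^{-t}|\cdot|$.

Given $(\phi,\psi)\in\mathcal C$, define $\bar\phi$ by Eq. (2.4). Then define $\bar\psi$ by Eq. (2.5), with $\ddot{\bar\phi}\psi$ in the integral. The choice $\kappa=0$ gives a map $\mathcal T_0$. The choice $\kappa=\max\{0,\gamma_v+\epsilon-\epsilon\int\ddot{\bar\phi}\psi\}$ gives a map $\mathcal T$.

Both maps preserve complete monotonicity, as in ordinary MCT [9]. Indeed, a nonzero function is a Stieltjes function exactly when its reciprocal has the form
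$$
\alpha+\beta s+\int_0^\infty(1-e^{-su})\ell(u)\,du
$$
with $\alpha,\beta\ge0$ and $\ell$ CM [14]. This applies to $1/\hat{\bar\phi}=s+1/(1+\hat H)$ and to $1/\hat{\bar\psi}$. The new initial slopes have magnitudes $1$ and at most $\max\{\epsilon,\gamma_v+\epsilon\}$.

We also have $\ddot{\bar\phi}\le1+c_1+c_2$ and $\int_T^\infty\ddot{\bar\phi}\le1/T$. So $\ddot{\bar\phi}$ depends continuously in $L^1$ on $(\phi,\psi,c_1)$, and both maps are continuous maps of $\mathcal C$ into itself.

By Schauder's theorem $\mathcal T_0$ has fixed points. They are the threshold solutions, with $\gamma_v$ given by Eq. (2.6), and they form a compact set. Let $\gamma_v^c$ be the largest of their values of $\gamma_v$.

For $\gamma_v>\gamma_v^c$, a fixed point of $\mathcal T$ has $\kappa>0$. Otherwise it would be a threshold solution belonging to a coefficient at least $\gamma_v$. Thus *for $\gamma_v>\gamma_v^c$ the solution is CM and $\tau'$ is finite.* By compactness and uniqueness, it converges to the threshold solution as $\gamma_v\downarrow\gamma_v^c$, and $\tau'\to\infty$.

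Consider any threshold solution, and put $f=\phi(\infty)$ and $g=\psi(\infty)$. Letting $s\to0$ in Eqs. (2.5) and (2.7) gives
$$
\epsilon g(1-f)\le \frac1g-1\le\epsilon(1-f). \tag{2.8}
$$
In particular $g\ge1/(1+\epsilon)$. The same equations give
$$
\epsilon g^2(1-\tilde\phi)\le1-\tilde\psi\le\epsilon(1-\tilde\phi).
$$
We integrate this against $s\,m(ds)$, where $m$ is the spectral measure of $\phi$, and use Eq. (2.6):
$$
g^2\epsilon^2\int_0^\infty\dot\phi^2dt\;\le\;-\gamma_v\;\le\;\epsilon^2\int_0^\infty\dot\phi^2dt . \tag{2.9}
$$

The integral is at least $1/[2(1+c_1+c_2)]$, by log-convexity of $-\dot\phi$. It is at most $\int s(1+s)^{-1}m(ds)\le\frac12$, by Eq. (2.4) and Jensen's inequality. *The threshold is therefore strictly negative and of order $\epsilon^2$.*

## III. THE CRITICAL SURFACE AT THRESHOLD

Fix $1<c_2<4$ and $\epsilon>0$, and consider threshold solutions as $c_1$ varies. Write $x=\tilde\phi(s)$ and $y=\tilde\psi(s)$ for real $s>0$. Then $x$ increases from $f$ to $1$, and $y\ge g$.

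If $f>0$, the limit $s\to0$ of Eq. (2.4) is
$$
\frac1{1-f}=c_1g+c_2f . \tag{3.1}
$$
Both correlators decrease, so Chebyshev's inequality gives $\tilde H\ge c_1xy+c_2x^2$. Hence, whether or not $f>0$,
$$
\frac1{1-x}\ge c_1y+c_2x . \tag{3.2}
$$

Equations (2.5) and (2.7) imply $1/g-1/y\ge\epsilon g(x-f)$, and so $y-g\ge\epsilon g^3(x-f)$. Subtracting Eq. (3.1) from Eq. (3.2) and letting $s\to0$, we find for $f>0$ that
$$
\Delta\equiv\frac1{(1-f)^2}-c_2-c_1p\ge0,\qquad p\equiv\epsilon g^3 . \tag{3.3}
$$
In particular, either $f=0$ or $f\ge1-c_2^{-1/2}$. Since $f=\inf_t\phi(t)$ is upper semicontinuous, the solutions with $f>0$ form a closed set.

At $c_1=0$ we have $f=0$, because Eq. (3.1) has no root for $c_2<4$. At $c_1=2+\epsilon$ we have $f>0$, because $f=0$ in Eq. (3.2) would give $c_1g\le1$, contrary to Eq. (2.8).

We now use the Leray–Schauder continuation theorem [15]. For a continuous family of self-maps of a compact convex subset of a Banach space, indexed by a closed interval, some connected set of fixed points joins the two ends of the interval. We apply it to $\mathcal T_0$ with $0\le c_1\le2+\epsilon$. In this connected set the condition $f>0$ is closed, so it cannot also be open.

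It follows that some threshold solution with $f>0$ is a limit of threshold solutions $(\phi_n,\psi_n)$ with $\phi_n(\infty)=0$, whose couplings converge to $c_1$. We call any such solution a *transition point*. It has $c_1>0$.

We next show that $\Delta=0$ at a transition point. Fix $x_0\in(0,f)$ and choose $s_n$ with $x_n(s_n)=x_0$. Then $s_n\to0$. For $s>s_n$ we have $0\le k_{s_n}(u)-k_s(u)\le su^2/2$. Splitting the integral in Eq. (2.5) at $u=T$ gives
$$
\frac1{y_n(s_n)}-\frac1{y_n(s)}\le\epsilon\,\psi_n(T)\,[x_n(s)-x_0]+\frac{\epsilon sT^2}2 .
$$
Let $n\to\infty$, then $s\to0$, then $T\to\infty$. Equation (3.2) at $s_n$ yields
$$
\frac1{1-x_0}\ge c_2x_0+\frac{c_1g}{1+\epsilon g^2(f-x_0)} .
$$
Equality holds at $x_0=f$. Comparing derivatives there gives $\Delta\le0$, and hence $\Delta=0$.

Put $z=\epsilon g^2(1-f)$ and $w=c_1g(1-f)$. Equation (3.1) and $\Delta=0$ read
$$
w+c_2f(1-f)=1,\qquad zw+c_2(1-f)^2=1 . \tag{3.4}
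$$
Here $0<w<1$, and $z\le1-g<1$ by Eq. (2.8). Eliminating $c_2$ gives $(1-f)(1-w)=f(1-zw)$, so $f<\frac12$. The critical surface is
$$
c_1=\frac{1-2f}{g(1-f)(1-f-fz)},\qquad c_2=\frac{1-z}{(1-f)(1-f-fz)} . \tag{3.5}
$$
For $g=1$ and $z=0$ this is Götze's critical line [2]. At fixed $f$, the defect dynamics raises $c_1$ and lowers $c_2$. This is the direction of the shift seen in Ref. [13].

From now on $\epsilon\le4$. Then $z\le\epsilon g^2\le4(1-z)^2$, which forces $z<0.61$. Therefore
$$
\eta=fwz^2<\tfrac38f . \tag{3.6}
$$
It follows that $\frac12<\lambda<1$ in Eq. (1.6).

## IV. THE RELAXATION NEAR THE PLATEAU

We now fix a transition point and a sequence $(\phi_n,\psi_n)$ of liquid threshold solutions approaching it.

### A. The $\alpha$-relaxation limit

Define $\tau_n$ by $\phi_n(\tau_n)=3f/4$. Then $\tau_n\to\infty$. Let $(\Phi,\Psi)$ be any subsequential limit of $(\phi_n(\tau_nt),\psi_n(\tau_nt))$. Put $f'=\Phi(0+)\in[3f/4,f]$, $g'=\Psi(0+)\le g$ and $d=f-f'$.

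We evaluate Eq. (2.5) at $s/\tau_n$ and split the integral at $u=T$ and $u=\delta\tau_n$. Let $n\to\infty$, then $T\to\infty$ and $\delta\to0$.

The first part contributes $1/g-1$, and the last contributes $\epsilon\int k_s\ddot\Phi\Psi$. In the middle part the kernel is $u[1+O(s\delta)]$, the integral of $u\ddot\phi_n$ tends to $d$, and $\psi_n$ is asymptotically between $g'$ and $g$. This part therefore contributes a constant between $\epsilon g'd$ and $\epsilon gd$, independent of $s$. The limit $s\to\infty$ identifies the sum of the constants, and we obtain
$$
\frac{\tilde\Phi}{1-\tilde\Phi}=c_1\widetilde{\Psi\Phi}+c_2\widetilde{\Phi^2},\qquad
\frac1{\tilde\Psi}=\frac1{g'}+\epsilon\int_0^\infty k_s\ddot\Phi\,\Psi\,du, \tag{4.1}
$$
$$
\epsilon gg'^2d\le g-g'\le pd . \tag{4.2}
$$

We claim that $d=0$. By Eq. (4.2),
$$
g'\le g-pd+\epsilon g(g^2-g'^2)d\le g-pd+2\epsilon g^2pd^2 .
$$
On the other hand, Eq. (4.1) shows that $(f',g')$ satisfies Eq. (3.1). Together with $\Delta=0$, this gives
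$$
c_1g'=c_1g-c_1pd+\frac{d^2}{(1-f)^2(1-f')} .
$$
If $d>0$, these two relations imply $(1-f)/(1-f')\le2\eta/f<\frac34$. But $f'\ge3f/4$ and $f<\frac12$ make this ratio at least $\frac45$. Thus $\Phi(0+)=f$ and $\Psi(0+)=g$.

### B. Expansion about the plateau

The approach to the plateau and the departure from it can be treated together.

In **case A** we set $Q=\phi-f$ and $P=\psi-g$. The limit of interest is $t\to\infty$, $s\to0$.

In **case B** we set $Q=\Phi-f$ and $P=\Psi-g$, which are nonpositive. The limit of interest is $t\to0$, $s\to\infty$.

Define
$$
V(t)=\int_t^\infty(u-t)\,\ddot QP\,du\quad(\mathrm A),\qquad
V(t)=\int_0^\infty\min(u,t)\,\ddot Q\,|P|\,du\quad(\mathrm B). \tag{4.3}
$$
In both cases $V\ge0$ and $\ddot V=\ddot QP$. Since $P$ is monotone, $V\le PQ$ in case A. In case B we have $V-t\dot V\le PQ$ and $\dot V\ge|P\dot Q|$.

Put $\tilde M=1/g-1/(g+\tilde P)$. Equations (2.5) and (4.1) give
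$$
\tilde M=\epsilon(g\tilde Q+\tilde V),\qquad \tilde P=g^2\tilde M+g^2(g+\tilde P)\tilde M^2 .
$$
We insert this into the density equation. The constant terms cancel by Eq. (3.1), and the terms linear in $\tilde Q$ add up to $f\Delta\tilde Q=0$. What remains is the exact identity
$$
\frac{\tilde Q^2}{(1-f)^2(1-f-\tilde Q)}=\theta s+c_1fg^2\big[\epsilon\tilde V+(g+\tilde P)\tilde M^2\big]+c_1\widetilde{PQ}+c_2\widetilde{Q^2}, \tag{4.4}
$$
where $\theta=1$ in case A and $\theta=0$ in case B.

Every term on the right is nonnegative. Hence $\tilde V$ and $\widetilde{Q^2}$ are $O(\tilde Q^2)$ in the limit of interest. It follows that $\tilde M/\tilde Q\to\epsilon g$ and $\tilde P/\tilde Q\to p$.

### C. The scaling equation

We pass to limits of rescaled solutions, in the spirit of the Mercerian theorems of Drasin and Shea [16]. Let $s_n$ be any sequence tending to the limit of interest, and put
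$$
Q_n(t)=\frac{Q(t/s_n)}{|\tilde Q(s_n)|},\qquad P_n(t)=\frac{P(t/s_n)}{|\tilde Q(s_n)|},\qquad V_n(t)=\frac{V(t/s_n)}{\tilde Q(s_n)^2}.
$$

In case A the $Q_n$ are CM and bounded in $L^2(e^{-t}dt)$. In case B the $|Q_n|$ are concave, have CM derivatives, and are bounded by $C(1+t)$. Along a subsequence, therefore, $Q_n\to Q_*$ on $t>0$ with all derivatives, and $\tilde Q_n\to\tilde Q_*$. The limit is nowhere zero, since $|\tilde Q_*(1)|=1$. In case A it is square integrable near $t=0$.

The continuity theorem for Laplace transforms of positive measures [17] gives $P_n\to pQ_*$. The $V_n$ are locally bounded and convex or concave. So we may also assume $V_n\to V_*$ and $\dot V_n\to\dot V_*$, with $\ddot V_*=pQ_*\ddot Q_*$.

Now rescale Eq. (4.4), divide by $s$, and move the $\tilde M^2$ term to the left. The right side is then the Laplace transform of a positive measure, in which $\theta$ gives only an atom at $t=0$. We apply the continuity theorem again and use $c_2+c_1p=(1-f)^{-2}$. For $t>0$ this gives
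$$
(1-\eta)\frac d{dt}(Q_**Q_*)=(1-f)\,Q_*^2+\frac\eta p\,V_* . \tag{4.5}
$$

The limit $Q_*$ cannot be constant. If it were, Eq. (4.5) would make $V_*$ constant, with $\eta V_*=p(f-\eta)Q_*^2$. The inequalities after Eq. (4.3) give $V_*\le pQ_*^2$. This would require $f\le2\eta$, contrary to Eq. (3.6).

Thus $r=-\dot Q_*$ is CM and strictly positive. Since the sequence $s_n$ was arbitrary, each ratio $t^j|Q^{(j)}/Q|$ stays bounded in the limit of interest. For $j=1$ it also stays away from zero. Every limit $Q_*$ inherits these bounds on all of $t>0$:
$$
t^j|Q_*^{(j)}|\le C_j|Q_*|,\qquad t\,r\ge c\,|Q_*|,\qquad c>0 . \tag{4.6}
$$
In particular, $Q_*(\infty)=0$ in case A and $Q_*(0+)=0$ in case B.

It remains to determine $\dot V_*$. The function $J=\dot V_*/p+Q_*r$ satisfies $\dot J=-r^2$. In case A both of its terms vanish at infinity.

In case B, the bound $\dot V\ge|P\dot Q|$ gives $J\ge0$, so $r^2$ is integrable at infinity. Hence $tr^2\to0$ as $t\to\infty$, and Eq. (4.6) gives $Q_*r\to0$ and $Q_*^2/t\to0$. Equation (4.5) gives $\eta V_*/p\le r*|Q_*|\le Q_*^2$. By concavity, $\dot V_*\le V_*/t\to0$.

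In both cases, then, $J=\int_t^\infty r^2du$. Differentiating Eq. (4.5), we arrive at
$$
\frac{d^2}{dt^2}(Q_**Q_*)=-2\lambda\,Q_*r+\mu\int_t^\infty r^2\,du, \tag{4.7}
$$
with $\lambda$ and $\mu$ given by Eq. (1.6). For $\mu=0$ this is the time derivative of the usual MCT scaling equation.

### D. The exponents

In the Appendix we prove that Eqs. (4.6) and (4.7) force $Q_*$ to be a pure power. So $Q_*\propto t^{-a}$ in case A and $Q_*\propto-t^b$ in case B, with $a,b>0$. Square integrability of $Q_*$ near zero gives $a<\frac12$. Square integrability of $r$ at infinity gives $b<\frac12$. Substitution into Eq. (4.7) gives Eq. (1.5).

Each root is unique. The right member of Eq. (1.5) is strictly decreasing in $b$. For $a$, we use
$$
1-\frac{\Gamma^2(1-a)}{\Gamma(1-2a)}=a^2\iint_{u,v<1<u+v}(uv)^{-1-a}\,du\,dv .
$$
Divided by $a$, this is increasing. By Eq. (1.5) it must then equal $(1-\lambda)/a+\mu/(2+4a)$, which is decreasing.

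All subsequences therefore have the same limit. Evaluating the rescaled functions and their derivatives at $t=1$, we conclude that
$$
\begin{aligned}
\lim_{t\to\infty}\frac{t\dot\phi}{\phi-f}&=\lim_{t\to\infty}\frac{d\ln(-t\dot\phi)}{d\ln t}=-a,\\
\lim_{t\to0}\frac{t\dot\Phi}{\Phi-f}&=\lim_{t\to0}\frac{d\ln(-t\dot\Phi)}{d\ln t}=b .
\end{aligned}\tag{4.8}
$$
The second line holds for every $\alpha$-relaxation limit $\Phi$. The defects relax with the same exponents, since $P/Q\to\epsilon g^3$ in both cases. This completes the proof of the result stated in Sec. I.

## V. DISCUSSION

The last term of Eq. (4.7) is what breaks Eq. (1.1). At threshold the defect propagator no longer decays, and it integrates the velocity correlations over arbitrarily long times. The resulting term scales like the usual ones. There is no conflict with Ref. [3], where the vertices are assumed to have a microscopic range in time.

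Since $\mu>0$, Eq. (1.5) gives
$$
\frac{\Gamma^2(1-a)}{\Gamma(1-2a)}<\frac{\Gamma^2(1+b)}{\Gamma(1+2b)}
$$
at every transition point. The violation need not be small at weak coupling. As $\epsilon\to0$ at fixed $c_2$, Eq. (3.4) gives $\lambda\to c_2^{-1/2}$, while $\mu=O(\epsilon^2)$. The exponent $a$ then tends to its conventional value. If $c_2>16/\pi^2$, however,
$$
1-2b\sim\frac{\mu}{\pi-4\lambda},
$$
so $b\to\frac12$, although its conventional value exceeds $\frac12$. Both examples studied in Ref. [13], $\lambda=0.6$ and $0.7$, lie in this range.

Our results also restrict the physical use of the model. For $\gamma_v\ge0$ and $c_2<4$, the overdamped defects always relax. Equation (2.4) then forces $f=0$, so the density never arrests. Reaching the threshold requires a negative bare coefficient. The threshold solutions are nevertheless CM correlation functions, and their initial defect decay rate $\gamma_v+\epsilon$ is positive.

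The positive threshold of Ref. [13] may have a numerical origin. With inertia one has $\int_0^\infty\ddot\phi\,dt=0$. A quadrature error in this integral shifts $\gamma_v$ by an amount proportional to $\epsilon$, which would fit the linear temperature dependence reported there. We have not tested this explanation, and Eq. (2.2) does not depend on it.

Several questions remain open. Equation (2.2) holds with inertia, but the exponents are established only for overdamped motion. Equation (4.8) does not exclude slowly varying factors multiplying the powers. We have not proved that the threshold solution is unique at given couplings. The transition points obey Eq. (2.9), but they are not shown to lie at the largest threshold value $\gamma_v^c$. Finally, we have not determined the rate at which $\tau'$ diverges.

## APPENDIX: THE SCALING EQUATION WITH A GENERAL PROFILE

We drop the asterisk. Let $r>0$ be CM, with $Q=\int_t^\infty r$ in case A and $Q=-\int_0^tr$ in case B. Assume that $Q$ is integrable at zero, that $r^2$ is integrable at infinity, and that Eqs. (4.6) and (4.7) hold with $0<\lambda<1$ and $\mu>0$. We show that $r$ is a pure power.

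If $Q$ is smooth at zero, then $(Q*Q)''=r*r-2Q(0)r$. We rearrange this identity, apply it to $Q(t+\delta)$, and let $\delta\to0$. Equation (4.7) becomes
$$
\int_0^t[r(v)-r(t)][r(t-v)-r(t)]\,dv-t\,r(t)^2=2(1-\lambda)\,rQ+\mu\int_t^\infty r^2du . \tag{A1}
$$
The first integral converges because $v\,r(v)\le C|Q(v)|$.

Let $h=-t\dot r/r$. By Eq. (4.6), $h$ and $t\dot h$ are bounded. Equation (A1) is quadratic in $r$ and invariant under $r(t)\to r(\chi t)$. Differentiating at $\chi=1$ shows that $hr$ solves the linearized equation, as does $r$ itself. At a given time $t$ we insert the combination $[h(\cdot)-h(t)]\,r$, which vanishes at $t$. This gives
$$
\int_0^tK_-(t,v)\,[h(t)-h(v)]\,dv=\int_t^\infty K_+(t,u)\,[h(t)-h(u)]\,du, \tag{A2}
$$
with the nonnegative kernels
$$
\begin{aligned}
\text{(A)}\quad&K_-=[r(t-v)-r(t)]\,r(v), & K_+&=[(1-\lambda)r(t)+\mu r(u)]\,r(u),\\
\text{(B)}\quad&K_-=[r(t-v)-\lambda r(t)]\,r(v), & K_+&=\mu\,r(u)^2 .
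\end{aligned}
$$

We now adapt the history functionals used for Volterra equations [18], subtracting a contribution from the future:
$$
\mathcal E(t)=\int_0^tK_-\,[h(t)-h(v)]^2dv-\int_t^\infty K_+\,[h(t)-h(u)]^2du .
$$
For any smooth weight $W(t)>0$, the terms containing $\dot h$ cancel by Eq. (A2):
$$
\frac d{dt}(W\mathcal E)=\int_0^t\partial_t(WK_-)\,[h(t)-h(v)]^2dv-\int_t^\infty\partial_t(WK_+)\,[h(t)-h(u)]^2du . \tag{A3}
$$
The differentiations are justified by Eq. (4.6). In particular, with $\ell=t-v$, the singular terms at $v=t$ are controlled by $\ell^2r(\ell)\to0$ and by the integrable bound $\ell^2|\dot r(\ell)|\le C|Q(\ell)|$.

Thus $W\mathcal E$ is nonincreasing whenever $WK_-$ is nonincreasing and $WK_+$ is nondecreasing in $t$. In each case we exhibit two such weights. One forces $\mathcal E\ge0$, and the other forces $\mathcal E\le0$.

*Case A.* The weight $W=1/r$ qualifies, by log-convexity of $r$. So does $W=1/|\dot r|$, because $r(t-v)-r(t)=\int_0^v|\dot r(t-\ell)|\,d\ell$ and both $r$ and $|\dot r|$ are log-convex.

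To bound $\mathcal E$, we split the first integral at $v=t/2$. For $v<t/2$ we use $K_-\le v|\dot r(t/2)|r(v)$. For $v>t/2$ we use $|h(t)-h(v)|\le C(t-v)/t$. The second integral is at most $CrQ$. Equation (4.6) then gives
$$
|\mathcal E(t)|\le C\,t^{-2}Q(t)\int_0^tQ\,dv .
$$
We also have $r\ge cQ/t$ and $|\dot r|\ge r^2/Q\ge c^2Q/t^2$. Therefore $\mathcal E/r\to0$ as $t\to\infty$, which forces $\mathcal E\ge0$. Likewise $\mathcal E/|\dot r|\to0$ as $t\to0$, which forces $\mathcal E\le0$.

*Case B.* The weight $W=1$ qualifies, because $|\dot r|$ decreases and $\lambda<1$. The weight $W=1/r$ qualifies as before.

Equation (4.7) now reads $r*r=2\lambda r|Q|+\mu\int_t^\infty r^2$. Hence
$$
|\mathcal E|\le C\,r*r\le2C\,r(t/2)\,|Q(t)|\le C'r\,|Q| .
$$
Since $r|Q|\le tr^2/c$, we have $\mathcal E\to0$ as $t\to\infty$, which forces $\mathcal E\ge0$. Also $\mathcal E/r\to0$ as $t\to0$, which forces $\mathcal E\le0$.

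In both cases $\mathcal E\equiv0$. Take $W=1/r$ in Eq. (A3). The function $r$ is neither constant nor a single exponential, since $r^2$ is integrable at infinity and $h$ is bounded. It is therefore strictly log-convex, and $\partial_t(WK_-)<0$ for $0<v<t$. Equation (A3) now forces $h(v)=h(t)$ for all $v<t$. So $h$ is constant and $r$ is a pure power.
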